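# Double Robustness and Minimax Rates for Heterogeneous Treatment Effects with General Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The difference in natural parameters (DINA) measures a heterogeneous treatment effect when the response follows an exponential family. Outside the Gaussian and Poisson cases, existing error bounds contain the squared error of the estimated baseline, even in a randomized trial. We determine when this price of non-collapsibility can be avoided. For every infinitely divisible family, including the gamma, inverse Gaussian and negative binomial, we construct an exactly doubly robust learner with a convex loss. In a trial it is root-$n$ consistent with no model for the baseline. For a response with $N<\infty$ levels, a uniform baseline error $\varepsilon$ forces an error of order $\varepsilon^{2N-2}$. This order is attained for all binomial responses, and at generic parameter values for every other finite family. Finally, we obtain the pointwise minimax rate for non-parametric DINA for binary responses and for every family with infinite support, and the exact threshold for the oracle rate for all binomial responses.

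**Keywords:** Heterogeneous treatment effect; Exponential family; Non-collapsibility; Minimax rate

## 1. Introduction

Treatments are often compared on the natural parameter scale, for example through odds ratios or rate ratios. Gao and Hastie (2021) call this comparison DINA and estimate it with an extension of R-learner. If the effect is linear and the nuisance functions are learned with error $c_n$, their estimator has error $O_p(c_n^2+n^{-1/2})$. They leave the theory of non-parametric DINA open.

Their guarantee is weaker than the one available for differences in means. Write $\delta$ for the error in the propensity score and $\varepsilon$ for the error in the baseline. For means the bias is $\delta\varepsilon$, and so it vanishes in a randomized trial. The bound for DINA also contains $\varepsilon^2$. This term reflects non-collapsibility, which is usually considered unavoidable outside the identity and log links.

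In this paper, we show that the cost of non-collapsibility is governed by the response distribution, and mainly by its support.

1. *Exact double robustness.* Every infinitely divisible family has a score for DINA with bias of order $\delta\varepsilon$ (Theorem 1). Among regular families supported on an interval, we characterize when a doubly robust score exists (Proposition 1).
2. *Optimal use of machine learning.* With $N$ response levels and baseline error measured in $L_q$, the minimax error is $n^{-1/2}+\delta\varepsilon+\varepsilon^{\min(q,\,2N-2)}$ under the conditions of Theorem 2.
3. *Non-parametric effects.* Let the propensity score, baseline and effect have smoothness $\alpha$, $s$ and $\gamma$ in dimension $d$. For every exponential family, the pointwise error is at least of order
$$
R_n=\max\left\{n^{-\gamma/(2\gamma+d)},\ n^{-1/(1+\frac{d}{2\gamma}+\frac{d}{2S})}\right\},\qquad S=\min\{\alpha+s,\ (2N-2)s\}. \tag{1}
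$$
With a known covariate distribution, we attain this rate for $N=2$, for $N=\infty$, and in several intermediate cases (Theorem 3).

Section 2 gives the model and related work, and Section 3 asks when doubly robust scores exist. Section 4 treats infinitely divisible families, and Section 5 treats arbitrary families. Sections 6 and 7 consider non-parametric effects and multi-valued treatments. Section 8 lists what remains open. The proofs are in the appendix.

## 2. Background

### 2.1 Problem formulation

We observe $n$ independent copies of $(X,W,Y)$, with covariates $X\sim F$ and treatment $W\in\{0,1\}$.

**Assumption 1 (Identification).** We have $Y=Y(W)$ and $(Y(0),Y(1))\perp W\mid X$. The propensity score $e(x)=\mathbb P(W=1\mid X=x)$ lies in $[\iota,1-\iota]$ for some $\iota\in(0,1/2)$.

Let
$$
P_\eta(dy)=e^{\eta y-\psi(\eta)}\kappa(dy),\qquad \mu=\psi',\qquad V=\psi'',
$$
where the carrier $\kappa$ is known and has $N$ support points, $2\le N\le\infty$. We write $\mathbb E_\eta$ for expectation under $P_\eta$.

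**Assumption 2 (Exponential family).** Given $X=x$, the outcome $Y(w)$ has law $P_{\eta(x)+w\tau(x)}$. The baseline $\eta(x)$ lies in $I$ and the DINA $\tau(x)$ lies in $T$. Here $I$ and $T$ are non-degenerate compact intervals, and $I$ and $I+T$ are interior to the natural parameter space.

In Sections 4 and 5 the effect is linear.

**Assumption 3 (Semi-parametric model).** We have $\tau(x)=z(x)^\top\beta$, where $z$ is known and bounded with first coordinate $1$. The law $F$ is non-atomic and $\mathbb E[zz^\top]$ is non-singular. The coefficient lies in a compact box $\mathcal B$ with non-empty interior, on which $z(x)^\top\beta\in T$. The box contains $(t,0,\dots,0)$ for all $t$ in a non-degenerate interval $T_0$.

The estimates $\hat e$ and $\hat\eta$ come from an independent sample and are treated as fixed. They take values in $[\iota,1-\iota]$ and $I$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the family and the fixed quantities in the assumptions.

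### 2.2 Literature

R-learner (Nie and Wager, 2021) builds on Robinson (1988). Doubly robust estimators for the identity and log links come from g-estimation (Robins et al., 1992; Robins and Rotnitzky, 2001). Gail et al. (1984) singled out the same two links as those for which omitted covariates do not bias the usual analysis of a trial. For the logit link, known doubly robust estimators replace the propensity score by the law of $W$ given $X$ and $Y=0$ (Tchetgen Tchetgen et al., 2010; Tan, 2019). Randomization does not determine that law. The odds ratio learners of Ge and Díaz (2026) also retain a second-order remainder when the propensity score is known.

Our black-box risk is that of Balakrishnan et al. (2023). Jin and Syrgkanis (2025) proved in this framework that a squared nuisance error is unavoidable for a class of functionals that includes the average log odds difference. Gu et al. (2026) study a different setting, in which the learner's function class is also available.

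Kennedy et al. (2024) found the rate (1) with $S=\alpha+s$ for differences in means. Hou and Li (2026) examine the role of the design, and Liu and Neykov (2026) consider global risk. Section 6 uses the localization and the least favourable design of Kennedy et al., and the projection kernels of Robins et al. (2008).

Higher-order orthogonal scores appear in Waterman and Lindsay (1996), Mackey et al. (2018) and Bonhomme et al. (2024). Bonhomme et al. (2026) describe fully orthogonal moments as projections and note that informative ones need not exist. Our question is whether they exist for DINA, and to what order. We also use the identities of Robbins (1956). Chen (2015) used the Lévy measure to estimate a variance function without bias, and our randomization step is related to data thinning (Neufeld et al., 2024).

## 3. Double robustness and non-collapsibility

Call a shift $\tau$ *collapsible* if there are integrable statistics $f_0,f_1$ such that
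$$
\mathbb E_{\eta+\tau}f_1(Y)=\mathbb E_\eta f_0(Y)\quad\text{for all }\eta\in I, \tag{2}
$$
and this common mean is not constant in $\eta$.

Under (2), the score $(W-\hat e)\{f_W(Y)-\mathbb E_{\hat\eta}f_0\}$ has mean $(e-\hat e)(\mathbb E_\eta f_0-\mathbb E_{\hat\eta}f_0)$, so it is doubly robust. Conversely, suppose that a score $u(W,Y)$ has mean zero for every baseline when $e$ is known. Then $f_1=e\,u(1,\cdot)$ and $f_0=-(1-e)\,u(0,\cdot)$ satisfy (2). By completeness, their common mean is constant only if the score ignores $Y$. Collapsibility is therefore the condition for a non-trivial doubly robust score to exist.

The classical theory takes $f_0$ and $f_1$ linear in $Y$. Non-linear statistics give a different answer.

**Proposition 1.**

(a) *Every shift is collapsible if $\kappa$ is given by one of the following:*

- *a positive mass function on an infinite interval of integers;*
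- *a positive density on an unbounded interval;*
- *an absolutely continuous density on a compact interval, positive inside and zero at both ends.*

(b) *Let $\kappa$ have bounded support. Suppose that it has an atom at an endpoint, or a density that is absolutely continuous on the convex hull of the support and positive at an endpoint. Then at most countably many shifts are collapsible.*

Part (a) does not control variances or give a convenient algorithm. The next section supplies both for the standard unbounded responses.

## 4. DINA for infinitely divisible families

Suppose that $P_\eta$ is infinitely divisible. This covers the Gaussian, Poisson, negative binomial, gamma, inverse Gaussian and Tweedie families with known dispersion. After shifting the origin of $\eta$, take $\kappa=P_0$, with Gaussian variance $\sigma^2$ and Lévy measure $\nu$.

Choose a compact set $J\not\ni0$ with $\sigma^2+\nu(J)>0$. By the Lévy–Khintchine formula,
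$$
Y=Z+\sum_iU_i+Y',
$$
where $Z\sim N(0,\sigma^2)$, the jumps $U_i$ form a Poisson process with intensity $\nu|_J$, and the three parts are independent. Define
$$
H_t(y)=\mathbb E_0\Big[Z-\sigma^2t+\sum_iU_ie^{-tU_i}\ \Big|\ Y=y\Big],\qquad 
g(\eta)=\sigma^2\eta+\int_Jue^{\eta u}\,\nu(du).
$$

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold and the family is infinitely divisible.*

(a) *We have $g'>0$, the function $t\mapsto H_t(y)$ is smooth and non-increasing, and*
$$
\mathbb E_\eta H_t(Y)=g(\eta-t),\qquad \mathsf{Var}_\eta H_t(Y)\le g'(\eta-2t).
$$

(b) *For any $\hat e$, $\hat\eta$ and $t$, with all functions evaluated at $X$,*
$$
\mathbb E\big[(W-\hat e)\{H_{Wt}(Y)-g(\hat\eta)\}\mid X\big]
=e(1-\hat e)\{g(\eta+\tau-t)-g(\eta)\}+(e-\hat e)\{g(\eta)-g(\hat\eta)\}. \tag{3}
$$

(c) *From $(Y,W)$ and a candidate effect $t(X)$ alone, one can simulate a variable $Y^*$ such that $Y^*\perp W\mid X$ when $t=\tau$. In general, the difference between its conditional means in the two arms has the sign of $\tau(X)-t(X)$.*

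### 4.1 Interpretation

Treatment multiplies the intensity of jumps of size $u$ by $e^{\tau u}$. The jumps therefore follow a Poisson model, which is collapsible, and the weight $e^{-\tau u}$ undoes the treatment. The jumps are unobserved, but $Y$ is sufficient, so they can be imputed without knowing the baseline.

| Family | $H_t(y)$ |
|---|---|
| Gaussian, unit variance | $y-t$ |
| Poisson | $ye^{-t}$ |
| Gamma, shape $a$ | $a\int_{J\cap(0,y)}e^{-tu}(1-u/y)^{a-1}du$ |
| Negative binomial, size $a$ | $a\sum_{u\in J\cap\{1,\dots,y\}}e^{-tu}\binom{y-u+a-1}{y-u}\big/\binom{y+a-1}{y}$ |

The two classical cases are thus the two building blocks of the Lévy–Khintchine formula. By part (c), a randomization test applied to $Y^*$ is an exact test of a candidate DINA in a trial. Inverting it gives a finite-sample confidence set for $\beta$ with no baseline model.

### 4.2 Algorithm

**Algorithm 1 (Infinitely divisible family).**

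1. Learn $\hat e$ and $\hat\eta$ on one fold by any method.
2. On the other fold, minimize over $\beta'\in\mathcal B$ the average of
$$
-\int_0^{z(X)^\top\beta'}(W-\hat e(X))\{H_{Wt}(Y)-g(\hat\eta(X))\}\,dt .
$$

The loss is convex by Theorem 1(a), and any regression class can replace the linear one. By (3), its conditional population minimizer over $T$ is within $O(|e-\hat e|\,|\eta-\hat\eta|)$ of $\tau(x)$ at every $x$.

## 5. DINA for arbitrary exponential families

### 5.1 Higher-order residuals

When (2) fails, we ask that it hold to high order near a guess $\zeta$ of the baseline. Let $R_w(y;\zeta,t)$, $w=0,1$, be polynomials in $y$ with coefficients smooth in $(\zeta,t)$. Put $r_w(u)=r_w(u;\zeta,t)=\mathbb E_uR_w(Y;\zeta,t)$. We call $(R_0,R_1)$ *residuals of order $k$* if
$$
r_0(\zeta)=r_1(\zeta+t)=0,\qquad r_1'(\zeta+t)=1,\qquad r_1(u+t)-r_0(u)=O(|u-\zeta|^k). \tag{4}
$$
The working residuals $\{y-\mu(\zeta+wt)\}/V(\zeta+wt)$ have order two.

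**Proposition 2.**

(a) *Residuals of order $k$ exist for every integer $k$ with $2\le k\le N$.*

(b) *For the binomial family with $m$ trials, residuals of order $2m=2N-2$ exist for all $(\zeta,t)$.*

(c) *For any family with $N<\infty$, residuals of order $2N-2$ exist outside a closed Lebesgue-null set $\mathcal Z_\kappa\subset\mathbb R^2$.*

Part (a) is the usual Bhattacharyya projection, applied to each arm separately. Parts (b) and (c) nearly double the order by making the errors of the two arms cancel. We record the resulting condition.

**Assumption 4 (Full order).** The family is binomial, or $N<\infty$ and $I\times T$ avoids $\mathcal Z_\kappa$.

The binomial construction is explicit. For success probabilities $p$ under treatment and $p'$ under control, set
$$
D=e^{-t}p(1-p')-(1-p)p',\qquad \xi=1+(1-e^t)D,
$$
$$
\Phi_t(p,p')=\frac1{1-e^t}\sum_{j=1}^m(-1)^{j-1}\binom{2m}{m+j}(\xi^j-1). \tag{5}
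$$
This is a polynomial in $D$ and $e^t$. It has degree at most $m$ in each of $p$ and $p'$, so it has an unbiased estimator. For $m=1$ it is the contrast $D$ of Mantel and Haenszel (1959). For $m=2$ it is $2D-(1-e^t)D^2$.

### 5.2 Algorithm

**Algorithm 2 (Arbitrary family).**

1. Learn $\hat e$ and $\hat\eta$ on one fold.
2. On the other fold, form
$$
U(\beta')=\frac1n\sum_iz(X_i)\,(W_i-\hat e(X_i))\,R_{W_i}\big(Y_i;\hat\eta(X_i),z(X_i)^\top\beta'\big).
$$
Minimize $|U|$ over $\mathcal B$ with the working residuals, and call the result $\tilde\beta$.
3. Minimize $|U|$ with residuals of order $k$, over the part of $\mathcal B$ within a small fixed distance of $\tilde\beta$.

### 5.3 Theoretical properties

For $2\le q\le\infty$, $0\le\delta\le1$ and $0\le\varepsilon\le|I|$, define
$$
\mathfrak M_n=\sup_{\hat e,\hat\eta}\ \inf_{\hat\beta}\ \sup\big\{\mathbb E|\hat\beta-\beta|:\ \|e-\hat e\|_2\le\delta,\ \|\eta-\hat\eta\|_q\le\varepsilon,\ \beta\in\mathcal B\big\}.
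$$
The norms are taken under $F$. The choice $\varepsilon=|I|$ gives no information about the baseline.

**Theorem 2.** *Suppose that Assumptions 1–3 hold, and fix $c>0$.*

(a) *If the family is infinitely divisible, then $\mathfrak M_n\lesssim n^{-1/2}+\delta\varepsilon$.*

(b) *The same bound holds for every family with $N=\infty$, if $q=\infty$ and $\varepsilon\le n^{-c}$.*

(c) *If $N<\infty$, and either $q\le N$ or Assumption 4 holds, then*
$$
\mathfrak M_n\lesssim n^{-1/2}+\delta\varepsilon+\varepsilon^{\min(q,\,2N-2)}.
$$

(d) *For every family, $\mathfrak M_n\gtrsim n^{-1/2}+\delta\varepsilon$ when $\varepsilon\le n^{-c}$. For every family with $N<\infty$, $\mathfrak M_n\gtrsim\varepsilon^{\min(q,\,2N-2)}$ for all $\varepsilon$.*

All three upper bounds are therefore sharp for polynomially small $\varepsilon$. In the $L_2$ norm used by Gao and Hastie, the term $\varepsilon^2$ is necessary for every finite family and unnecessary for every infinitely divisible one.

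Now take a trial with uniform baseline error, under Assumption 4. Root-$n$ estimation is possible exactly when $\varepsilon\lesssim n^{-1/(4N-4)}$. The familiar $n^{-1/4}$ requirement is the binary case, and a third response level already relaxes it to $n^{-1/8}$.

## 6. Non-parametric DINA

We now drop Assumption 3 and estimate $\tau(0)$.

**Assumption 5 (Smoothness and design).** The functions $e$, $\eta$ and $\tau$ lie in Hölder balls on $\mathbb R^d$ with positive exponents $\alpha$, $s$ and $\gamma$ and radius $C_0$. The support $A\subset[-1,1]^d$ of $F$ contains $0$, and $F$ has a density between $1/C_0$ and $C_0$ on $A$. Every ball of radius $r\le1$ centred in $A$ meets $A$ in volume at least $r^d/C_0$. The constant $C_0$ is sufficiently large.

Let $\mathfrak R_n=\sup_F\inf_{\hat\tau}\sup_{e,\eta,\tau}\mathbb E|\hat\tau-\tau(0)|$, so that the estimator may use $F$. Recall $R_n$ and $S$ from (1).

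**Theorem 3.** *Under Assumptions 1, 2 and 5, $\mathfrak R_n\gtrsim R_n$ for every exponential family. Moreover, $\mathfrak R_n\asymp R_n$ in each of the following cases:*

1. *$N=\infty$;*
2. *$N=2$, or $N<\infty$ and $\alpha\le s$;*
3. *the family is binomial and $s<\alpha\le1$;*
4. *Assumption 4 holds and $S\ge\gamma d/(2\gamma+d)$.*

*In cases 1–3, if $\alpha,s\le1$, the rate is attained without knowing $F$.*

Thus, for every binomial family and every family with infinite support, the oracle rate $n^{-\gamma/(2\gamma+d)}$ is attainable if and only if $S\ge\gamma d/(2\gamma+d)$.

With infinite support, DINA has the same rate as a difference in means. For the conditional log odds ratio, $S=s+\min(\alpha,s)$, so smoothness of the propensity score beyond that of the baseline does not help. The lower bound with $S=(2N-2)s$ uses $e\equiv1/2$, and so it also applies to randomized trials.

In cases 1–3 the estimator compares nearby treated and control units. Let $\rho(x)$ list the monomials in $x/b$ of degree less than $\gamma$, starting with $1$. We minimize the norm of
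$$
U(\theta)\propto\sum_{\substack{i\ne j\\X_i,X_j\in[-b,b]^d}}K(X_i,X_j)\,\frac{\rho(X_i)+\rho(X_j)}2\,W_i(1-W_j)\,\Psi_{ij}\big(\theta^\top\rho(X_i)\big) \tag{6}
$$
and report the first coordinate of the minimizer. Appendix A.5 specifies the bandwidth $b$, the matching kernel $K$ and the contrast $\Psi$.

## 7. Multi-valued treatment

Suppose that treatment level $w$ has natural parameter $\eta(x)+\tau_w(x)$, with $\tau_0=0$. In an infinitely divisible family, Theorem 1(a) shows that $H_{\tau_W(X)}(Y)$ has conditional mean $g(\eta(X))$ at every level. Hence the score
$$
(\mathbb 1\{W=w\}-\hat e_w(X))\{H_{\tau_W(X)}(Y)-g(\hat\eta(X))\}
$$
has conditional mean $(e_w-\hat e_w)\{g(\eta)-g(\hat\eta)\}$, where $e_w(x)=\mathbb P(W=w\mid X=x)$. Exact double robustness therefore holds for any number of levels.

## 8. Discussion

Non-collapsibility costs nothing in rate for the standard unbounded responses. For responses with finitely many levels it has a cost, which is largest for binary outcomes. Several questions are not settled here.

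1. *Intermediate numbers of levels.* When $3\le N<\infty$ and $\alpha>s$, we have not determined the non-parametric rate below the oracle threshold, apart from case 3. For non-binomial families, we also have not determined the best order on $\mathcal Z_\kappa$.
2. *Unknown design.* If $\alpha>1$ or $s>1$, the upper bounds in Theorem 3 use $F$.
3. *Unknown carrier.* The gains rely on the full response distribution, including its dispersion. Our results do not cover an unknown dispersion or the Cox model.

## Appendix A. Proofs

### A.1 Collapsibility and infinitely divisible families

**Proof of Proposition 1.** (a) Write $k$ for the density or mass function, set to zero off the support. If the support is unbounded above, a change of variable gives $\mathbb E_\eta[k(Y-1)/k(Y)]=e^\eta$. Take this statistic as $f_0$, and $f_1=e^{-\tau}f_0$. Reflection handles a support that is unbounded below. In the compact case, integration by parts gives $\mathbb E_\eta[-k'(Y)/k(Y)]=\eta$. Take this statistic as $f_0$, and $f_1=f_0-\tau$.

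(b) After an affine change of $y$, the support has convex hull $[0,1]$ and the distinguished endpoint is $0$. The functions
$$
L(z)=\int e^{zy}\,d\kappa,\qquad A_w(z)=\int f_w(y)e^{zy}\,d\kappa
$$
are entire and of exponential type. By analytic continuation, (2) gives $A_1(z+\tau)L(z)=A_0(z)L(z+\tau)$ on $\mathbb C$.

Exclude the countably many $\tau$ that are differences of two zeros of $L$. Then $B=A_0/L$ is entire. An entire quotient of functions of exponential type has exponential type (Levin, 1996). It remains to show that $B$ is constant.

In the atomic case, $|L|$ is bounded below on a half-plane $\operatorname{Re}z\le-R$. In the density case,
$$
zL(z)=k(1)e^z-k(0)-\int_0^1k'(y)e^{zy}\,dy,
$$
so $|zL(z)|\ge k(0)/2$ on such a half-plane, and $A_0(x)\to0$ as $x\to-\infty$. In both cases, $B(z)=O(|z|)$ on the half-plane and $B(x)=o(|x|)$ as $x\to-\infty$.

As $x\to+\infty$, we have $|A_0(x)|\lesssim e^x$ and $L(x)=e^{(1-o(1))x}$. Hence $\limsup x^{-1}\log|B(x)|\le0$. A function of exponential type on a half-plane is bounded if it is bounded on the boundary and has non-positive exponential growth along the normal (Boas, 1954, Theorem 6.2.4). Apply this to $B(z)/(z+R+1)$ on $\operatorname{Re}z\ge-R$. Then $B(z)=O(1+|z|)$ on $\mathbb C$, so $B$ is affine. Its behaviour at $-\infty$ makes it constant. ∎

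**Proof of Theorem 1.** Tilt the joint law of $(Z,\{U_i\},Y')$ by $e^{\eta Y-\psi(\eta)}$. Then $Y\sim P_\eta$, and the conditional law given $Y$ is unchanged. The tilt factorizes, so the three parts remain independent. Moreover, $Z\sim N(\sigma^2\eta,\sigma^2)$ and the jumps are Poisson with intensity $e^{\eta u}\nu(du)$ on $J$.

It follows that $Z-\sigma^2t+\sum U_ie^{-tU_i}$ has mean $g(\eta-t)$ and variance
$$
\sigma^2+\int_Ju^2e^{(\eta-2t)u}\nu(du)=g'(\eta-2t)>0 .
$$
Its derivative in $t$ is $-\sigma^2-\sum U_i^2e^{-tU_i}\le0$. Conditioning on $Y$ proves (a). Every $t$-derivative is locally dominated by a constant times one plus the number of jumps. This justifies differentiation and bounds the second moments of all derivatives of $H_t$.

By (a), the left side of (3) is
$$
e(1-\hat e)\{g(\eta+\tau-t)-g(\hat\eta)\}-(1-e)\hat e\{g(\eta)-g(\hat\eta)\},
$$
which rearranges to the right side.

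For (c), draw $(Z,\{U_i\})$ given $Y$. Keep a jump $u$ with probability $\min(1,e^{-tu})$ if $W=1$, and with probability $\min(1,e^{tu})$ if $W=0$. Let $Y^*$ be $Z-\sigma^2Wt$ plus the retained jumps. Given $(X,W)$, the Gaussian part has mean $\sigma^2\{\eta+W(\tau-t)\}$. The retained jumps are independent of it, with intensity
$$
e^{\eta u}\min(1,e^{tu})\,e^{W(\tau-t)u}\,\nu(du).
$$
Neither law depends on $W$ when $t=\tau$. The sign statement follows because $u(e^{(\tau-t)u}-1)$ has the sign of $\tau-t$. ∎

### A.2 Residuals

**Proof of Proposition 2.** (a) For a polynomial $f$, we have $\partial_u^j\mathbb E_uf=\mathbb E_u[fB_j]$, where $B_j$ is a monic polynomial in $y$ of degree $j$. If $k\le N$, the Gram matrix of $B_0,\dots,B_{k-1}$ under $P_\zeta$ is invertible. So there is a polynomial $f_\zeta$ of degree less than $k$, smooth in $\zeta$, with
$$
\mathbb E_uf_\zeta(Y)=u-\zeta+O(|u-\zeta|^k). \tag{7}
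$$
Take $R_w=f_{\zeta+wt}$.

(b) Let $Q(\xi)$ be the sum in (5). The coefficient of $\xi^j$ in $(2-\xi-\xi^{-1})^m$ is $c_j=(-1)^j\binom{2m}{m+j}$, and these coefficients sum to zero. Hence
$$
Q(\xi)+Q(1/\xi)=-(2-\xi-\xi^{-1})^m .
$$
The sequence $-c_j$ is the second difference of the corresponding sequence for $m-1$. Summation by parts gives $Q'(1)=-\sum_j\max(j,0)c_j=\binom{2m-2}{m-1}>0$.

Let $\pi(u)=e^u/(1+e^u)$ and $\phi_t(u,u')=\Phi_t(\pi(u+t),\pi(u'))$. For these arguments,
$$
D=\frac{e^u-e^{u'}}{(1+e^{u+t})(1+e^{u'})},\qquad \xi=\frac{(1+e^u)(1+e^{u'+t})}{(1+e^{u+t})(1+e^{u'})}.
$$
Exchanging $u$ and $u'$ inverts $\xi$. Therefore $\phi_t(u,u)=0$ and
$$
\phi_t(u,u')+\phi_t(u',u)=(-1)^{m+1}(1-e^t)^{2m-1}D^{2m}\xi^{-m}=O(|u-u'|^{2m}). \tag{8}
$$
Let $R_1$ be the unbiased estimator of $\Phi_t(p,\pi(\zeta))$, and $R_0$ that of $-\Phi_t(\pi(\zeta+t),p')$. Divide both by $Q'(1)\{1-\pi(\zeta+t)\}\pi(\zeta)$. Then (4) follows from (8).

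(c) Let $k=2N-2$, and let $y_1<\dots<y_N$ be the support. Put
$$
v_0(u)=(P_u(y_j))_{j\ge2},\qquad v_1(u)=(P_{u+t}(y_j))_{j\le N-1},\qquad v=(v_0,v_1)\in\mathbb R^k.
$$
With derivatives taken at $u=\zeta$, define the real-analytic functions
$$
\mathcal D(\zeta,t)=\det[v',\dots,v^{(k-1)},(0,v_1')],\qquad \mathcal W(\zeta,t)=\det[v',\dots,v^{(k)}].
$$
Where $\mathcal D\ne0$, there is a unique vector $(-a_0,a_1)$ that is orthogonal to the first $k-1$ columns of $\mathcal D$ and has inner product one with the last. It is smooth in $(\zeta,t)$. The residuals with means
$$
r_0(u)=a_0^\top\{v_0(u)-v_0(\zeta)\},\qquad r_1(u+t)=a_1^\top\{v_1(u)-v_1(\zeta)\}
$$
satisfy (4).

We show that neither determinant vanishes identically. Take $\zeta=-t/2$ and let $t\to\infty$. Each coordinate $f$ of $v$ satisfies $f^{(i)}/f\to\lambda^i$. Here $\lambda=y_j-y_1>0$ for $v_0$, and $\lambda=y_j-y_N<0$ for $v_1$. After each row is divided by $\lambda f$, $\mathcal W$ tends to a non-zero Vandermonde determinant, and $\mathcal D$ tends to $\det[1,\lambda,\dots,\lambda^{k-2},\mathbb 1\{\lambda<0\}]$.

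If this last limit were zero, a polynomial of degree at most $k-2$ would equal $1$ at the $N-1$ negative nodes and $0$ at the $N-1$ positive nodes. By Rolle's theorem its derivative would have $k-2$ zeros, so the polynomial would be constant, a contradiction. Take $\mathcal Z_\kappa=\{\mathcal D=0\}$. ∎

### A.3 Upper bounds in Theorem 2

**Lemma 1.** *Let $U$ be a smooth random function with mean $M$ on a box of fixed size in $\mathbb R^p$. Suppose that its partial derivatives of orders $0,\dots,p$ have variance at most $v^2$. Then $\Xi=\sup|U-M|$ satisfies $\mathbb E\Xi^2\lesssim v^2$.*

*Suppose also that $\hat\theta$ minimizes $|U|$ on a subset that contains $\theta^*$ and on which $|M(\theta)-M(\theta^*)|\ge c|\theta-\theta^*|$. Then $|\hat\theta-\theta^*|\le2(|M(\theta^*)|+\Xi)/c$.*

*Proof.* The first statement follows from the Sobolev embedding $H^p\subset L_\infty$. The second follows from $|M(\hat\theta)|\le|U(\theta^*)|+\Xi\le|M(\theta^*)|+2\Xi$. ∎

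**Part (a).** Let $U$ be the negative gradient of the empirical loss in Algorithm 1. By (3), $|M(\beta)|\lesssim\delta\varepsilon$ and
$$
(\beta-\beta')^\top\{M(\beta')-M(\beta)\}\ge c|\beta'-\beta|^2 \tag{9}
$$
on $\mathcal B$. The minimizer satisfies $(\beta-\hat\beta)^\top U(\hat\beta)\le0$. Hence $c|\hat\beta-\beta|\le|M(\beta)|+\Xi$, and Lemma 1 gives $\mathbb E\Xi\lesssim n^{-1/2}$.

**Parts (b) and (c).** We may assume that $\varepsilon$ is below a small constant, since $\mathcal B$ is bounded. With residuals of order $k$, we have $M(\beta')=\mathbb E[z\,\Gamma(\eta,z^\top\beta')]$, where
$$
\Gamma(u,t)=e(1-\hat e)\,r_1(u+\tau;\hat\eta,t)-(1-e)\hat e\,r_0(u;\hat\eta,t).
$$
By (4),
$$
\Gamma(\eta,\tau)=e(1-\hat e)\{r_1(\eta+\tau)-r_0(\eta)\}+(e-\hat e)r_0(\eta)
=O\big(|\eta-\hat\eta|^k+|e-\hat e|\,|\eta-\hat\eta|\big). \tag{10}
$$
Since $\eta-\hat\eta$ is bounded, $|M(\beta)|\lesssim\varepsilon^{\min(q,k)}+\delta\varepsilon$.

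The mixed derivative of $\Gamma$ is bounded, so
$$
\Gamma(\eta,t)-\Gamma(\eta,\tau)=e(1-\hat e)\,r_1(\hat\eta+\tau;\hat\eta,t)+O(|\eta-\hat\eta|\,|t-\tau|).
$$
Also $r_1(\hat\eta+\tau;\hat\eta,t)=\tau-t+O((\tau-t)^2)$. Thus (9) holds within a fixed distance $c_1$ of $\beta$. For the working residuals it holds on all of $\mathcal B$, because $V$ is bounded above and below.

Use radius $c_1/2$ in step 3. By Lemma 1 and Chebyshev's inequality, $|\tilde\beta-\beta|\le c_1/2$ with probability $1-O(1/n)$. A second application of Lemma 1 gives risk $O(n^{-1/2}+\delta\varepsilon+\varepsilon^{\min(q,k)})$. For (b), take a fixed $k$ with $\varepsilon^k\le n^{-1/2}$. For (c), take $k=N$ or $k=2N-2$. ∎

### A.4 Lower bounds

Fix $\eta_*$ interior to $I$ and $\tau_0$ interior to $T$. For Theorem 2, take $\tau_0$ interior to $T_0$. If $N<\infty$, also require $\mathcal W(\eta_*,\tau_0)\ne0$, which holds on a dense set.

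For priors $\pi_0,\pi_1$ on the pair of numbers $(e,\eta)$ and a shift $\Delta$, let $Q_i^j$ be the law of $j$ copies of $(W,Y)$ that share one draw from $\pi_i$ and have effect $\tau_0+i\Delta$. We write $H$ for Hellinger distance.

**Lemma 2.** *In each case below there are priors with $H^2(Q_0^j,Q_1^j)\le C^j\Delta^2$ for all $j\ge1$.*

(a) *Fix an integer $k$ and let $\delta,\varepsilon>0$ be small. The priors are supported on $|e-1/2|\le\delta$ and $|\eta-\eta_*|\le\varepsilon$. They have $\Delta\asymp\delta\varepsilon$ and $H^2(Q_0^1,Q_1^1)\lesssim\varepsilon^{2k}$.*

(b) *Let $N<\infty$, $k=2N-2$, $0<w\le1$, and let $r>0$ be small. The priors have $e=1/2$, $|\eta-\eta_*|\le r$ and $\mathbb P(\eta\ne\eta_*)=w$. They have $\Delta\asymp wr^k$ and $Q_0^1=Q_1^1$.*

*Proof.* Let $\Lambda_j(e,\eta,t)$ be the likelihood ratio of $j$ observations against the parameter $(1/2,\eta_*,\tau_0)$. View it as an element of $L_2$ under that reference law. It is holomorphic with norm at most $C^j$ on a fixed complex polydisc. By Cauchy's estimates, its derivatives of any fixed order have norm at most $C^j$ on a smaller polydisc.

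In both cases, $\eta$ will have mean $\eta_*$ under $\pi_0$. Jensen's inequality then gives $\int\Lambda_j(e,\eta,\tau_0)\,d\pi_0\ge c^j$. So $H^2$ is at most $C^j$ times the squared $L_2$ distance between the two mixed likelihood ratios. Changing $\tau_0$ to $\tau_0+\Delta$ moves $\Lambda_j$ by at most $C^j\Delta$. For the bound with general $j$, it therefore suffices to show that
$$
\Big\|\int\Lambda_j(e,\eta,\tau_0)\,d(\pi_1-\pi_0)\Big\|\le C^j\Delta. \tag{11}
$$

(a) Let $G$ be uniform on $[\eta_*-\varepsilon,\eta_*+\varepsilon]$. Let $\chi$ be the polynomial of degree at most $k$ such that
$$
\int f\chi\,dG=\int\{f(\eta-\Delta)-f(\eta)\}\,dG
$$
for every polynomial $f$ of degree at most $k$. Expansion in Legendre polynomials gives $\int\chi\,dG=0$ and $\sup|\chi|\lesssim\Delta/\varepsilon$. Take $\Delta=c\delta\varepsilon$, so that $|\chi|\le\delta$.

Under $\pi_0$, let $\eta\sim G$ and $e=1/2+\delta\varsigma$, where $\varsigma$ is an independent uniform sign. Define
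$$
\frac{d\pi_1}{d\pi_0}=1+\frac{\chi(\eta)}2+\frac{\varsigma\chi(\eta)}{4\delta}.
$$
Under $\pi_1$, the sub-probability laws of $\eta$ in the control and treated arms are $G/2$ and $(1+\chi)G/2$. The control parts of $Q_0^1$ and $Q_1^1$ therefore agree. In the treated parts, the natural parameter has the same first $k$ moments under both hypotheses. Taylor expansion gives $H^2(Q_0^1,Q_1^1)\lesssim\varepsilon^{2k}$.

In (11), the term $\chi/2$ has mean zero in $\eta$, so it contributes at most $C^j\varepsilon\sup|\chi|$. The term $\varsigma\chi/(4\delta)$ has mean zero in each variable separately. Taking a mixed difference of $\Lambda_j$ bounds its contribution by $C^j\delta\varepsilon\sup|\chi|/\delta$. This proves (11).

(b) Let $G$ be uniform on $[\eta_*-r,\eta_*+r]$. Let $\pi_0$ put mass $1-w$ at $\eta_*$ and the remaining mass according to $G$. Let $\mathcal V$ be the span of the constant $1$ and the coordinates of the curve $v$ in Appendix A.2, with $t=\tau_0+\Delta$. Since $\mathcal W\ne0$, the space $\mathcal V$ has a basis, with bounded coefficients, of the form
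$$
f_i(\eta)=(\eta-\eta_*)^i+O(|\eta-\eta_*|^{k+1}),\qquad 0\le i\le k .
$$
Define a linear functional $\mathcal A$ on $\mathcal V$. It vanishes on $1$ and on the coordinates of $v_0$. On the coordinates of $v_1$, set
$$
\mathcal A\big(P_{\cdot+\tau_0+\Delta}(y)\big)=\int\{P_{\eta+\tau_0}(y)-P_{\eta+\tau_0+\Delta}(y)\}\,d\pi_0 .
$$
Then $|\mathcal A(f_i)|\lesssim\Delta$.

Solve $w\int f_i\chi\,dG=\mathcal A(f_i)$, $0\le i\le k$, for a polynomial $\chi$ of degree at most $k$ in $(\eta-\eta_*)/r$. After equation $i$ is divided by $wr^i$, the coefficient matrix is the moment matrix of the uniform law on $[-1,1]$, plus $O(r)$. It is invertible for small $r$, and so $\sup|\chi|\lesssim\Delta/(wr^k)$.

With $\Delta=cwr^k$, the measure $\pi_1=\pi_0+w\chi G$ is a probability law. The definition of $\mathcal A$ gives $Q_0^1=Q_1^1$. The moments of $\pi_1-\pi_0$ about $\eta_*$ of orders $i\le k$ equal
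$$
\mathcal A(f_i)+O(wr^{k+1}\sup|\chi|)=O(\Delta).
$$
Taylor expansion of $\Lambda_j$ to order $k$ proves (11). ∎

We use the standard bound for two fuzzy hypotheses (Tsybakov, 2009, Theorem 2.15). If two priors separate the target by $\Delta$ and their data laws have $H^2\le1$, then the minimax error is at least a constant times $\Delta$.

**Proof of Theorem 2(d).** A two-point argument with known nuisance functions gives $n^{-1/2}$.

Take $\hat e\equiv1/2$, $\hat\eta\equiv\eta_*$ and a constant effect. Partition the covariate space into $\ell$ sets of equal mass, and draw $(e,\eta)$ independently from $\pi_i$ on each. Let $\ell\to\infty$ with $n$ fixed. The probability that two observations share a set tends to zero, so the data laws satisfy $H^2\le nH^2(Q_0^1,Q_1^1)+o(1)$. We may shrink $\delta$ and $\varepsilon$ by constant factors.

Lemma 2(a), with $k$ large enough that $n\varepsilon^{2k}\to0$, gives $\delta\varepsilon$. Lemma 2(b) with $(w,r)=(1,\varepsilon)$ gives $\varepsilon^{2N-2}$. For $q<\infty$, taking $w=\varepsilon^q/2$ and a small fixed $r$ gives $\varepsilon^q$. In this last case the $L_q$ constraint holds with prior probability tending to one, so conditioning on it does not affect the bound. ∎

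**Proof of the lower bound in Theorem 3.** The oracle term follows from the usual two-point argument with known nuisance functions. Suppose that the second term in (1) is the larger. Choose $b\asymp R_n^{1/\gamma}$ and $h\asymp R_n^{1/S}$, with $2b/h$ an odd integer. Then
$$
n^2b^dh^dR_n^2\asymp1,\qquad nh^d\lesssim1,\qquad h/b\to0 .
$$

Partition $[-b,b]^d$ into cubes of side $h$. Call the concentric cube of side $h/2$ in each its core. Let $F$ be uniform on the union of the cores and $[-1,1]^d\setminus(-2b,2b)^d$. This set fills a fixed fraction of every ball of radius at most one centred in it, so Assumption 5 holds.

If $S=\alpha+s$, apply Lemma 2(a) with $(\delta,\varepsilon)=(ch^\alpha,ch^s)$ and $k$ large. Otherwise apply Lemma 2(b) with $(w,r)=(1,ch^s)$. In both cases $\Delta$ is a small multiple of $R_n$.

Draw $(e,\eta)$ independently on the cores, and interpolate to $(1/2,\eta_*)$ with a smooth bump inside each cube. Take the effect to be $\tau_0+i\Delta\varphi(x/b)$, where $\varphi$ is smooth, equals $1$ on $[-1,1]^d$ and vanishes outside $[-2,2]^d$. For small $c$, all the Hölder constraints hold.

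Given the covariates, different cores are independent. A core contains $j$ observations with probability at most $(Cnh^d)^j/j!$. Subadditivity of $H^2$ gives
$$
H^2\le nH^2(Q_0^1,Q_1^1)+C(b/h)^d\sum_{j\ge2}\frac{(Cnh^d)^j}{j!}\Delta^2
\le o(1)+C'n^2b^dh^d\Delta^2\le1
$$
for small $c$. The two values of $\tau(0)$ differ by $\Delta$. ∎

### A.5 Upper bounds in Theorem 3

**Set-up.** Let $b=R_n^{1/\gamma}$ and $h\asymp\min(n^{-1/d},R_n^{1/S})$. Then $h/b\to0$ and
$$
\frac1{nb^d}+\frac1{n^2b^dh^d}\lesssim R_n^2 . \tag{12}
$$
The window $[-b,b]^d$ has mass $p_b\asymp b^d$. Let $F_b$ be $F$ conditioned on the window. Norms and integrals below are taken under $F_b$. Write the Taylor polynomial of $\tau$ at $0$ as $t^*(x)=\theta^{*\top}\rho(x)$, so that $|\tau-t^*|\lesssim b^\gamma$ on the window.

On one half of the sample, compute the treated fraction and the two arm means within the window. Inverting $\mu$ and clipping gives constants $\tilde e$, $\tilde\eta_0$, $\tilde\eta_1$ and $\tilde\tau$. By Hölder continuity and Bernstein's inequality, these are within $n^{-c}$ of $e$, $\eta$, $\eta+\tau$ and $\tau$ throughout the window, with probability $1-O(1/n)$, for some $c>0$.

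We condition on this half and work on that event. The complement contributes $O(1/n)$ to the risk. We minimize $|U|$ over the box $\Theta$ of radius $1/\log n$ about $(\tilde\tau,0,\dots,0)$, which contains $\theta^*$.

We use the following Gram bound. If a positive measure on a unit cube or ball has density bounded below on a subset of fixed positive volume, then the Gram matrix of the monomials of a fixed degree has eigenvalues bounded below. Indeed, by compactness, polynomials with unit coefficient vector are small only on sets of uniformly small volume.

**Kernels for cases 1–3.** Partition the window into $\ell\asymp(b/h)^d$ cells of side $h$.

If $\alpha,s\le1$, let $K(x,x')=\ell\,\mathbb 1\{x,x'\text{ share a cell}\}$. Otherwise, let $K$ be the kernel of the orthogonal projection in $L_2(F_b)$ onto cellwise polynomials of degree at most $\lceil\alpha\rceil+\lceil s\rceil+\lceil\gamma\rceil$. Both kernels are symmetric and satisfy
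$$
\iint K^2\lesssim\ell,\qquad \int\Big(\int|K(x,x')|\,dF_b(x')\Big)^2dF_b(x)\lesssim1 . \tag{13}
$$
For the projection, the squared inner integral is at most $F_b(\text{cell of }x)K(x,x)$ by Cauchy–Schwarz. The integral of $K(x,x)$ over a cell is bounded, which gives the second bound.

**Contrasts for cases 1–3.**

*Case 1.* Take $f_\zeta$ from (7), with $n^{-ck}\le1/n$, and set
$$
\Psi_{ij}(t)=\tilde\eta_1+f_{\tilde\eta_1}(Y_i)-\tilde\eta_0-f_{\tilde\eta_0}(Y_j)-t .
$$
For a treated unit at $x$ and a control at $x'$, its mean is $\eta(x)+\tau(x)-t-\eta(x')+O(1/n)$.

*Case 2.* Rescale $y$ so that $0$ and $1$ are support points, and set
$$
\Psi_{ij}(t)=\frac{\mathbb 1\{Y_i=1,Y_j=0\}-\mathbb 1\{Y_i=0,Y_j=1\}}{P_{\hat\eta(X_i)+t}(Y_i)\,P_{\hat\eta(X_j)}(Y_j)} .
$$
With $r=\eta-\hat\eta$, its mean is
$$
\frac{P_{\eta(x)+\tau(x)}(0)}{P_{\hat\eta(x)+t}(0)}\ \frac{P_{\eta(x')}(0)}{P_{\hat\eta(x')}(0)}\ \big\{e^{r(x)+\tau(x)-t}-e^{r(x')}\big\}. \tag{14}
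$$
If $\alpha,s\le1$, take $\hat\eta=\tilde\eta_0$. Otherwise, use the first half to construct $\hat\eta$ in the Hölder class of $\eta$, with
$$
\mathbb E\|r\|_4^p\lesssim n^{-ps/(2s+d)}\quad\text{for every fixed }p\ge1 . \tag{15}
$$

To obtain (15), apply Audibert and Tsybakov (2007, Theorem 3.2) to the controls, after randomizing $Y$ to a Bernoulli variable with mean affine in $Y$. Under our design condition, that theorem gives a local polynomial estimator whose error exceeds $u$ with probability at most $C\exp(-cn^{2s/(2s+d)}u^2)$, at $F$-almost every point. Clip it and invert the mean function. Then choose a member of the Hölder class whose $L_4(F_b)$ distance from the result is within $1/n$ of the minimum. This proves (15). In particular, $\|r\|_4\le1/\log n$ with probability $1-O(1/n)$, and we include this in the event above.

*Case 3.* Let $\Psi_{ij}(t)$ be the unbiased estimator of (5) based on $(Y_i,Y_j)$.

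Normalize (6) by $p_b^2$ times the number of ordered pairs in the second half. This factor does not affect the minimizer. So the estimator does not use $F$ when $\alpha,s\le1$.

**Variance and identification.** The contrasts and their $t$-derivatives have bounded conditional second moments. Hoeffding's decomposition and (13) bound the variances of $U$ and its derivatives by a constant times the left side of (12).

In each case, the $t$-derivative of the mean contrast is negative and bounded away from zero when $x=x'$, $t=\tau(x)$ and $r=0$. We have $h/b\to0$, the window and $\Theta$ shrink, and $\|r\|_4\to0$ in case 2. By (13), uniformly on $\Theta$,
$$
\nabla M(\theta)=-c_*\iint K(x,x')\rho(x)\rho(x)^\top+o(1),
$$
where $c_*$ is bounded away from zero and does not depend on $\theta$.

For the projection, $\int K(x,x')\,dF_b(x')=1$. For the first kernel, this integral is non-negative, and it is at least $1/2$ on a set of $F_b$-mass at least $1/2$. The Gram bound now verifies the identification condition of Lemma 1. It remains to show that $\mathbb E|M(\theta^*)|\lesssim R_n$.

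**Bias.** Replace $\tau$ by $t^*$ in the mean contrast at $\theta^*$, and drop the $O(1/n)$ term in case 1. By (13), this costs $O(b^\gamma+1/n)$. Call the resulting mean $\phi(x,x')$, and note that $\phi(x,x)=0$. Primes denote evaluation at $x'$, and $\bar\rho=(\rho+\rho')/2$. We must bound
$$
\mathcal E=\iint K\,\bar\rho\;e(1-e')\,\phi(x,x').
$$

*Suppose that $\alpha,s\le1$.* By symmetry,
$$
2\mathcal E=\iint K\bar\rho\,\big[(e-e')\phi(x,x')+e'(1-e)\{\phi(x,x')+\phi(x',x)\}\big].
$$
Within a cell, the first term is $O(h^{\alpha+s})$. The second vanishes in case 1.

In cases 2 and 3, $\phi(x,x')=\phi_{t^*(x)}(\eta(x),\eta(x'))$ for a smooth function $\phi_t$ that vanishes on the diagonal. The symmetric part of $\phi_t$ is $O(|u-u'|^2)$ in case 2, and $O(|u-u'|^{2m})$ in case 3 by (8). Since $t^*$ is Lipschitz, replacing $t^*(x')$ by $t^*(x)$ costs $O(h^{1+s})$. Thus $|\mathcal E|\lesssim h^S\lesssim R_n$.

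*Suppose that $K$ is the projection.* Only cases 1 and 2 arise. If $\sum_lg_l(x)\tilde g_l(x)=0$ for all $x$, then
$$
\Big|\iint K\sum_lg_l(x)\tilde g_l(x')\Big|\le\sum_l\|(\mathrm{Id}-K)g_l\|_2\,\|(\mathrm{Id}-K)\tilde g_l\|_2 . \tag{16}
$$

In case 1, $\phi=\eta-\eta'$ is antisymmetric, so the part of $\mathcal E$ that contains $ee'$ vanishes. The remaining integrand is
$$
\tfrac12\big(e\rho\eta\cdot1-e\rho\cdot\eta'+e\eta\cdot\rho'-e\cdot\rho'\eta'\big).
$$
The projection reproduces $1$ and $\rho$. Hence (16) gives $|\mathcal E|\lesssim h^{\alpha+s}$.

In case 2, (14) expresses $\bar\rho\phi$ as a finite sum of products, and this sum vanishes on the diagonal. Each factor is a function of bounded $s$-Hölder norm, possibly multiplied by a coordinate of $\rho$. On each cell, write $e=\bar e+u$, where $\bar e$ is a Taylor polynomial and $|u|\lesssim h^\alpha$. Then
$$
e(1-e')=\bar e(1-\bar e')+u(1-\bar e')-\bar eu'-uu'.
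$$
By (16), the first term contributes $O(h^{2s})$ and the next two contribute $O(h^{\alpha+s})$.

For the last term, (14) gives $\phi=r-r'+O(r^2+r'^2)$. The antisymmetric part cancels, so by (13) the contribution is $O(h^{2\alpha}\|r\|_4^2)$. If $\alpha\ge s$, this is $O(h^{2s})$. If $\alpha<s$, then $S=\alpha+s$, and $R_n\ge n^{-2S/(2S+d)}$ implies $n^{-2s/(2s+d)}\le R_n^{s/S}$. By (15), the expected contribution is at most $CR_n^{\alpha/S}R_n^{s/S}=CR_n$. Lemma 1 completes cases 1–3.

**Case 4.** By case 2, we may assume that $\alpha>s$. Here $R_n=n^{-\gamma/(2\gamma+d)}$ and $h\asymp n^{-1/d}$. Let
$$
\omega(x)=\mathbb E[(W,(1-W)Y)\mid X=x]=\big(e(x),\ (1-e(x))\mu(\eta(x))\big).
$$
The pair $(e,\eta)$ is a smooth function of $\omega$.

For $x\in A$, let $K_x$ be the local polynomial equivalent kernel under $F$, of degree $\lceil\alpha\rceil$, on the ball of radius $h$ about $x$. It reproduces polynomials at $x$, and the Gram bound gives $|K_x|\lesssim h^{-d}$. Put $\bar\omega(x)=\int K_x\omega\,dF$, and let $(\bar e,\bar\eta)$ be the corresponding pair. Then $|\bar e-e|\lesssim h^\alpha$ and $|\bar\eta-\eta|\lesssim h^s$.

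With residuals of order $2N-2$, consider the ideal score
$$
\rho(X)\,(W-\bar e(X))\,R_W\big(Y;\bar\eta(X),\theta^\top\rho(X)\big). \tag{17}
$$
By (10), its mean on the window at $\theta^*$ is $O(b^\gamma+h^S)=O(R_n)$. By (4), the Jacobian of this mean on $\Theta$ is $-e(0)\{1-e(0)\}\int\rho\rho^\top+o(1)$.

To estimate this mean, we use independent folds as in Newey and Robins (2018). Let $\tilde\omega$ correspond to $(\tilde e,\tilde\eta_0)$, so that $|\bar\omega-\tilde\omega|\lesssim n^{-c'}$ for some $c'>0$. Expand (17) in $\bar\omega(X)-\tilde\omega$ to a fixed degree $j_0$. Choose $j_0$ so that the remainder and its $\theta$-derivative are $O(1/n)$.

Split the second half into $j_0+1$ folds. In each monomial, replace $\bar\omega(x)$ in the $l$th factor by the average $\hat\omega_l(x)$ of $K_x(X_i)(W_i,(1-W_i)Y_i)$ over fold $l$. Let $U$ be the average over the last fold of the resulting score, multiplied by $\mathbb 1\{X\in[-b,b]^d\}/p_b$. By independence, the mean of $U$ and its Jacobian are within $O(1/n)$ of those of (17).

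Since $nh^d\asymp1$, each $\hat\omega_l(x)$ has bounded second moment. The expected variance of $U$ given the first $j_0$ folds is therefore $O(1/(nb^d))$. The values of a monomial at $x$ and $x'$ have covariance $O(1)$ if $|x-x'|\le2h$, and $O(1/n)$ otherwise. So the conditional mean of $U$ has variance
$$
O\big((h/b)^d+1/n\big)=O\big(1/(nb^d)\big).
$$
The same bounds hold for the derivatives of $U$. Lemma 1 and (12) finish the proof. ∎

## References

Audibert, J.-Y. and Tsybakov, A. B. (2007) Fast learning rates for plug-in classifiers. *Ann. Statist.*, **35**, 608–633.

Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023) The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Boas, R. P. (1954) *Entire Functions*. Academic Press.

Bonhomme, S., Jochmans, K. and Weidner, M. (2024) A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.

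Bonhomme, S., Jochmans, K. and Weidner, M. (2026) Orthogonal moments in likelihood models. arXiv:2609.31561.

Chen, X. (2015) Natural exponential families: resolution of a conjecture and existence of reduction functions. arXiv:1510.03966.

Gail, M. H., Wieand, S. and Piantadosi, S. (1984) Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. *Biometrika*, **71**, 431–444.

Gao, Z. and Hastie, T. (2021) Estimating heterogeneous treatment effects for general responses. arXiv:2103.04277.

Ge, J. and Díaz, I. (2026) Orthogonal machine learning for conditional odds and risk ratios. arXiv:2604.10412.

Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026) Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

Hou, Y. and Li, Z. (2026) Minimax rates for pointwise CATE estimation: the role of design smoothness. arXiv:2610.18623.

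Jin, J. and Syrgkanis, V. (2025) Sharp structure-agnostic lower bounds for general linear functional estimation. arXiv:2512.17341.

Kennedy, E. H., Balakrishnan, S., Robins, J. M. and Wasserman, L. (2024) Minimax rates for heterogeneous causal effect estimation. *Ann. Statist.*, **52**, 793–816.

Levin, B. Ya. (1996) *Lectures on Entire Functions*. American Mathematical Society.

Liu, S. and Neykov, M. (2026) Global minimax rates for heterogeneous treatment effect estimation. arXiv:2610.37496.

Mackey, L., Syrgkanis, V. and Zadik, I. (2018) Orthogonal machine learning: power and limitations. In *Proc. 35th International Conference on Machine Learning*.

Mantel, N. and Haenszel, W. (1959) Statistical aspects of the analysis of data from retrospective studies of disease. *J. Natl Cancer Inst.*, **22**, 719–748.

Neufeld, A., Dharamshi, A., Gao, L. L. and Witten, D. (2024) Data thinning for convolution-closed distributions. *J. Mach. Learn. Res.*, **25**.

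Newey, W. K. and Robins, J. M. (2018) Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Nie, X. and Wager, S. (2021) Quasi-oracle estimation of heterogeneous treatment effects. *Biometrika*, **108**, 299–319.

Robbins, H. (1956) An empirical Bayes approach to statistics. In *Proc. Third Berkeley Symposium*, vol. 1, 157–163.

Robins, J. M., Li, L., Tchetgen Tchetgen, E. and van der Vaart, A. (2008) Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections*, **2**, 335–421.

Robins, J. M., Mark, S. D. and Newey, W. K. (1992) Estimating exposure effects by modelling the expectation of exposure conditional on confounders. *Biometrics*, **48**, 479–495.

Robins, J. M. and Rotnitzky, A. (2001) Comment on "Inference for semiparametric models: some questions and an answer". *Statist. Sinica*, **11**, 920–936.

Robinson, P. M. (1988) Root-N-consistent semiparametric regression. *Econometrica*, **56**, 931–954.

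Tan, Z. (2019) On doubly robust estimation for logistic partially linear models. arXiv:1901.09138.

Tchetgen Tchetgen, E. J., Robins, J. M. and Rotnitzky, A. (2010) On doubly robust estimation in a semiparametric odds ratio model. *Biometrika*, **97**, 171–180.

Tsybakov, A. B. (2009) *Introduction to Nonparametric Estimation*. Springer.

Waterman, R. P. and Lindsay, B. G. (1996) Projected score methods for approximating conditional scores. *Biometrika*, **83**, 1–13.
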